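\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\begin{document}
\title{Recognising the 2-Sphere by its Midsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The midset of two distinct points of a metric space is the set of points equidistant from them. The spherical midset problem asks whether a space is homeomorphic to $S^n$ if all its midsets are homeomorphic to $S^{n-1}$.

We settle the case $n=2$: a locally compact metric space whose midsets are simple closed curves is a $2$-sphere. For every $n\geq 2$, a locally compact space with $(n-1)$-spheres as midsets is an $n$-dimensional Peano continuum with the mod $2$ cohomology of $S^n$. Without local compactness the answer is negative for every $n\geq2$, even among complete separable spaces.
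\end{abstract}

\maketitle

\section{Introduction}

A classical problem of metric topology asks how far a space is determined by its perpendicular bisectors. For distinct points $a,b$ of a metric space $(X,d)$, the \emph{midset} of $a$ and $b$ is
\[M(a,b)=\{x\in X : d(x,a)=d(x,b)\}.\]
Berard \cite{Berard} proved that a connected metric space whose midsets are singletons is an interval. In 1974, Loveland and Wayment \cite{LW} proposed the \emph{Double Midset Conjecture}, that a continuum with two-point midsets is a simple closed curve. Its higher-dimensional form, the \emph{spherical midset problem}, goes back to Loveland \cite{Loveland}: if every midset of a continuum, or more generally of a metric space, is homeomorphic to $S^{n-1}$, must the space be homeomorphic to $S^n$?

In this paper we solve the problem for $n=2$. The round sphere has spherical midsets, and so does the boundary of any convex body in $\R^{n+1}$ with the Euclidean distance, so only a topological conclusion can be expected. The closest earlier results assume much more about the midsets. Loveland and Valentine \cite{LV} showed that a compact space is isometric to a round $2$-sphere if each midset is a convex $1$-sphere containing every non-maximal segment that meets it twice. D\k{e}bski, Kawamura and Yamada \cite{DKY} treated subsets of Euclidean space whose midsets are boundaries of convex cells.\footnote{The attributions to \cite{DKY,Loveland,LW} have not been rechecked against the originals. No proof below depends on these papers.} For two-point midsets in convex spaces see \cite{BN}.

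Our main result (Theorem~\ref{main}) is that every locally compact metric space whose midsets are simple closed curves is homeomorphic to $S^2$. No convexity, ambient space or manifold structure is assumed. On the way we prove, for all $n\geq2$, that a locally compact metric space whose midsets are $(n-1)$-spheres is an $n$-dimensional Peano continuum with the mod $2$ \v{C}ech cohomology of $S^n$ (Theorem~\ref{cohomsphere}).

Local compactness cannot be omitted. For every $n\geq 2$ we construct a complete, separable, non-compact metric space whose midsets are $(n-1)$-spheres (Theorem~\ref{example}). The case we leave open is that of locally compact spaces with $n\geq3$, where we determine the cohomology but not the homeomorphism type.

The difficulty is that a midset need not, a priori, be the frontier of either of its sides, and may jump when the two points are moved. We control this by a Baire category argument and by the symmetry of the metric, which limits the set of points $x$ for which $d(x,\cdot)$ is constant on a given open set.

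Section~\ref{sec:basic} collects background material and sets up a calculus for slicing cycles by midsets. In Section~\ref{sec:generic} we show that a generic midset moves when its defining pair does, and deduce a uniqueness statement for local cycles. Section~\ref{sec:cohom} produces a fundamental class by interchanging two nearby points. In Section~\ref{sec:two} we rule out local branching when $n=2$ and apply the Kline sphere characterisation. Section~\ref{sec:ex} contains the non-compact examples and two questions. A space whose midsets are discussed is always assumed to have at least two points.

\section{Midsets, chains and slices}\label{sec:basic}

This section establishes the point-set properties of spaces with spherical midsets and introduces the homological language used later.

\subsection{Background from continuum theory}
A \emph{continuum} is a compact connected metric space, and a \emph{Peano continuum} is a locally connected one. Connected open subsets of Peano continua are arcwise connected \cite[8.26]{Nadler}. We use three further classical results.

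\begin{lem}[\v{S}ura-Bura, see {\cite[6.1.23]{Eng}}]\label{SB}
In a compact metric space, every open set containing a component $K$ contains a clopen set containing $K$. \qed
\end{lem}

\begin{lem}[Boundary bumping {\cite[6.1.25]{Eng}}]\label{BB}
Every component of a proper closed subset $N$ of a continuum meets the frontier $\Fr N$. Hence every point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua. \qed
\end{lem}

\begin{thm}[Bing {\cite{Bing}}]\label{Kline}
A non-degenerate Peano continuum that is separated by each of its simple closed curves, but by no pair of points, is homeomorphic to $S^2$. \qed
\end{thm}

\subsection{First properties}
\emph{Until the end of Section~\ref{sec:two}, $n\geq2$ and $X$ is a locally compact metric space all of whose midsets are homeomorphic to $S^{n-1}$.}

Let $\Pi\subset X^2$ be the space of pairs of distinct points. For $t=(a,b)\in\Pi$ write
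\[\bar t=(b,a),\qquad f_t=d(\cdot,a)-d(\cdot,b),\]
\[M_t=\{f_t=0\},\qquad H_t=\{f_t<0\},\qquad D_t=\{f_t\leq0\}.\]
A \emph{swap} is a path in $\Pi$ from some $t$ to $\bar t$. A set $P\subset\Pi$ \emph{sweeps} a point $x$ if $f_s(x)<0<f_{s'}(x)$ for some $s,s'\in P$. The points swept by $P$ form an open set. If $P$ is connected, each of them lies on some $M_s$ with $s\in P$.

\begin{lem}\label{basic}
\begin{enumerate}[(a)]
\item If $S$ is a midset, every point of $X$ lies on $M(a,b)$ for some $a,b\in S$.
\item $X$ is a Peano continuum of dimension at most $n$.
\item Midsets are nowhere dense.
\item For every non-empty open $V\subset X$ there is a swap in $V^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $S$ contains a circle, there is a swap $P$ in $S\times S$. Since $f_{\bar t}=-f_t$, we have $X=\bigcup_{s\in P}M_s$.

(b) Each $M_s$ with $s\in P$ meets the connected set $S$, so $X$ is connected. Let $t\in P$ and let $N$ be a compact neighbourhood of $M_t$. For $s\in P$ near $t$, the function $f_s$ has no zero on the compact set $\Fr N\cup(S\setminus\Int N)$, so the connected set $M_s$ lies in $N$. Thus finitely many such $N$ cover $X$, and $X$ is compact.

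Suppose a component $K$ of an open set $U$ is not open, and pick $p_i\to p\in K$ with $p_i\notin K$. Let $N\subset U$ be a proper closed neighbourhood of $p$, and $K_i$ the component of $p_i$ in $N$. By Lemma~\ref{BB} we may assume that the $K_i$ converge to a continuum $K_\infty\subset K$ containing $p$ and another point $p'$. For large $i$ there is $x_i\in K_i\cap M(p,p')$, and we may assume $x_i\to x\in K_\infty$. As $M(p,p')$ is locally connected, $x_i\in K$ for large $i$, whence $p_i\in K$. This contradiction shows that $X$ is locally connected.

By compactness, finite intersections of the sets $H_{(x,y)}$, $y\neq x$, form a neighbourhood base at $x$. Their frontiers lie in finite unions of midsets, so $\dim X\leq n$.

(c) Otherwise some non-empty open $V\subset X$ is a connected $(n-1)$-manifold. For distinct $a,b\in V$, the set $M(a,b)\cap V$ is non-empty and closed in $V$, and it is open in $V$ by invariance of domain. So it contains $a$, which is absurd.

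(d) Take an arc $J\subset V$ with end points $a,b$. The sphere $M(a,b)$ meets $J$ and is not contained in it. Hence it contains an arc in $V$ which meets $J$ only in one of its own end points. This point is not $a$ or $b$, so $V$ contains a simple triod, on which two points can be interchanged.
\end{proof}

Compactness gives the following fact, which we use without mention. If $N$ is a neighbourhood of $M_t$ and $s$ is close to $t$, then $f_s$ and $f_t$ have the same non-zero sign at each point outside $N$. In particular $M_s\subset N$.

\begin{lem}[Symmetry Lemma]\label{sym}
Let $L\subset X$ be open and $a\in L$. Then $d(\cdot,a)$ is injective on the set of points $x$ for which $d(x,\cdot)$ is constant on $L$.
\end{lem}

\begin{proof}
If two such points $x\neq x'$ had $d(x,a)=d(x',a)$, then $L\subset M(x,x')$, contrary to Lemma~\ref{basic}(c).
\end{proof}

\subsection{Chains and slices}
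Coefficients are in $\F$. For a locally compact separable metric space $Y$, let $H_c^k(Y)$ be \v{C}ech cohomology with compact supports and let $H_k(Y)$ be its dual vector space, the Borel--Moore homology. We use the following standard facts, see \cite[Chapters II and V]{Bredon}.

\begin{itemize}
\item These groups vanish for $k>\dim Y$. For closed $K\subset Y$ there is a natural exact sequence
\[\cdots\to H_k(K)\to H_k(Y)\to H_k(Y\setminus K)\xrightarrow{\partial}H_{k-1}(K)\to\cdots,\]
dual to the corresponding sequence in cohomology.
\item (\emph{Continuity.}) If $U\subset X$ is open and $K$ is the intersection of a downward directed family of closed sets $N\subset X$, then $H^k_c(U\cap K)=\varinjlim H_c^k(U\cap N)$.
\item For an $m$-manifold $Y$, the group $H_m(Y)$ consists of the locally constant functions $Y\to\F$.
\item Since $\dim X\leq n$, the assignment $U\mapsto H_n(U)$ is a sheaf on $X$.
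\end{itemize}

An element of $H_n(U)$ is called a \emph{cycle on $U$}. By exactness, a cycle supported in a closed set $K\subset U$ comes from $H_n(K)$.

A \emph{chain on $U$} is an element of $\varinjlim H_n(U\setminus T)$, where $T$ runs through the finite unions of midsets. Its boundary lies in $\varinjlim H_{n-1}(U\cap T)$. As $\dim T\leq n-1$, the maps in both direct systems are injective, and the chains with zero boundary are exactly the cycles. The \emph{support} of a chain is the complement in $U$ of the largest open set on which it vanishes. A chain supported in a finite union of midsets is zero.

Let $z_t\in H_{n-1}(M_t)$ be the fundamental class. For a cycle $\alpha$ on $U$, let $\alpha_t$ be the chain equal to $\alpha$ on $U\cap H_t$ and to $0$ on $U\cap H_{\bar t}$. Thus $\alpha=\alpha_t+\alpha_{\bar t}$. The boundary $\partial\alpha_t$ is the \emph{slice} of $\alpha$ by $M_t$. It is a locally constant function on $U\cap M_t$ that vanishes outside $\supp\alpha$. Restrictions to open subsets are denoted by the same symbols.

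\begin{lem}\label{nosmall}
Every proper closed subset $Y_0$ of $X$ has $H^n(Y_0)=0$. Hence a non-zero cycle on $X$ has support $X$.
\end{lem}

\begin{proof}
Suppose $0\neq\xi\in H^n(Y_0)$. By continuity there is a minimal closed $Y\subset Y_0$ on which $\xi$ is non-zero, and $Y$ has at least two points. For $t\in\Pi\cap Y^2$, the class $\xi$ vanishes on $Y\cap D_t$ and on $Y\cap D_{\bar t}$. The Mayer--Vietoris sequence gives $H^{n-1}(Y\cap M_t)\neq0$, which forces $M_t\subset Y$. By Lemma~\ref{basic}(a), $Y=X$.
\end{proof}

\subsection{Convergence of slices}
Let $s_i\to t$ in $\Pi$, let $c_i\in H_{n-1}(U\cap M_{s_i})$ and let $c\in H_{n-1}(U\cap M_t)$. We write $c_i\to c$ if, for every closed neighbourhood $N$ of $M_t$ and every $\mu\in H^{n-1}_c(U\cap N)$, we have $\pair{\mu}{c_i}=\pair{\mu}{c}$ for all large $i$. Limits are unique by continuity, and convergence passes to open subsets of $U$.

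If $M_s\subset N$ and $f_s,f_t$ have the same sign outside $N$, then $\alpha_s+\alpha_t$ is supported in $N$. Therefore
\begin{equation}\label{slice}
\partial\alpha_s=\partial\alpha_t\quad\text{in }H_{n-1}(U\cap N)\quad\text{for every cycle $\alpha$ on $U$.}
\end{equation}
In particular, $\partial\alpha_{s_i}\to\partial\alpha_t$ whenever $s_i\to t$. The same statement for the classes $z_t$ is not yet available. We say that \emph{midsets vary continuously} on an open set $O\subset\Pi$ if $z_{s_i}\to z_t$ whenever $s_i\to t$ in $O$.

\begin{lem}\label{criterion}
Let $E$ be dense in the open set $O\subset\Pi$. Suppose that for each $t\in O$ there are a closed neighbourhood $N$ of $M_t$ and $\mu\in H^{n-1}(N)$ with $\pair{\mu}{z_s}=1$ for all $s\in E$ near $t$. Then midsets vary continuously on $O$.
\end{lem}

\begin{proof}
The class $\mu$ vanishes on no neighbourhood of $M_t$, so it restricts to the generator of $H^{n-1}(M_t)$. Any other class defined near $M_t$ therefore agrees with $0$ or $\mu$ on a smaller neighbourhood. So $z_{s_i}\to z_t$ whenever $s_i\in E$ and $s_i\to t\in O$. It follows that for any closed $N'$ and $\mu'\in H^{n-1}(N')$, the function $s\mapsto\pair{\mu'}{z_s}$ on the open set $\{s\in O: M_s\subset\Int N'\}$ equals, at every point, its limit along $E$. Such a function is locally constant.
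\end{proof}

\begin{lem}\label{fill}
Suppose midsets vary continuously on $O$. If $P\subset O$ is a continuum and $s,s'\in P$, there is a chain on $X$ with boundary $z_s+z_{s'}$ and support in $K=\bigcup_{p\in P}M_p$.
\end{lem}

\begin{proof}
The set $K$ is compact, and each $\mu\in H^{n-1}(K)$ extends to a neighbourhood of $K$. So $\pair{\mu}{z_p}$ is locally constant, hence constant, on $P$. Thus $z_s=z_{s'}$ in $H_{n-1}(K)$, and the exact sequence of $(K,M_s\cup M_{s'})$ provides the chain.
\end{proof}

\begin{lem}\label{zeroslice}
Let $\alpha$ be a cycle on $U$ and let $P\subset\Pi$ be connected. If $\partial\alpha_s=0$ for all $s\in P$, then $\alpha_s$ does not depend on $s\in P$. In particular, $\alpha$ vanishes on the set of points of $U$ swept by $P$.
\end{lem}

\begin{proof}
Each $\alpha_s$ is a cycle. Let $\xi\in H_c^n(U)$ and $t\in P$. As $\dim M_t<n$, the class $\xi$ vanishes on $U\cap N$ for some closed neighbourhood $N$ of $M_t$. For $s$ near $t$, the cycle $\alpha_s+\alpha_t$ is supported in $N$. Hence $\pair{\xi}{\alpha_s}$ is locally constant on $P$. Finally, if $f_s(x)<0<f_{s'}(x)$, then $\alpha=\alpha_s=\alpha_{s'}=0$ near $x$.
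\end{proof}

\section{Generic midsets and local cycles}\label{sec:generic}

The aim of this section is Proposition~\ref{rankone}: a non-zero cycle has full support on some open set, and is essentially the only cycle there. We first isolate a dense set of pairs near which midsets behave well, and then show that these midsets move.

\subsection{Regular pairs}
Let $P\subset\Pi$ be locally compact, and choose a homeomorphism $e_s\colon S^{n-1}\to M_s$ for each $s\in P$. Call $t\in P$ \emph{regular} if, for every $\varepsilon>0$, the pairs $s$ for which $e_s$ is uniformly $\varepsilon$-close to $e_t$ are dense in some neighbourhood of $t$ in $P$.

Regular pairs are dense in $P$, by an argument familiar from Blumberg's theorem \cite{Blumberg}. Indeed, let $G$ run through a countable base for the space of maps $S^{n-1}\to X$. A non-regular pair lies in the frontier of one of the closed sets $\cl{\{s: e_s\in G\}}$, so these pairs form a meagre set. In this section and the next, $P=\Pi$ and the $e_s$ are fixed arbitrarily.

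\begin{lem}\label{regular}
Let $t$ be regular.
\begin{enumerate}[(a)]
\item Midsets vary continuously on a neighbourhood of $t$.
\item Let $W$ be open and $y\in W\cap M_t$. There are an open set $U$ with $y\in U\subset W$ and a connected open $O\ni t$ such that, for every cycle $\alpha$ on $W$ and every $s\in O$,
\[\partial\alpha_s=(\partial\alpha_t)(y)\cdot z_s\quad\text{on }U.\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r\colon N\to M_t$ be a retraction of a closed neighbourhood, and let $\mu$ be the pull-back of the generator of $H^{n-1}(M_t)$. If $e_s$ is close enough to $e_t$, then $re_s$ is homotopic to $e_t$ in $M_t$, so $\pair{\mu}{z_s}=1$. Now apply Lemma~\ref{criterion}.

(b) Take a connected open neighbourhood $G$ of $e_t^{-1}(y)$ with $e_t(\cl G)\subset W$. Take an open $U$ with $y\in U\subset W$ whose closure misses $e_t(S^{n-1}\setminus G)$. The set
\[E=\{s: U\cap M_s\subset e_s(G)\subset W\}\]
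contains $t$ and is dense near $t$. For $s\in E$, connectedness of $G$ gives $\partial\alpha_s=\varepsilon_s z_s$ on $U$ for some $\varepsilon_s\in\F$.

Choose a closed neighbourhood $N$ of $M_t$ and $\mu\in H_c^{n-1}(U\cap N)$ with $\pair{\mu}{z_t}=1$. Take $O$ so small that midsets vary continuously on $O$, that $E\cap O$ is dense in $O$, and that $\pair{\mu}{z_s}=1$ and \eqref{slice} hold for all $s\in O$. Then $\varepsilon_s=\pair{\mu}{\partial\alpha_s}=\varepsilon_t$ for $s\in E\cap O$. Taking limits gives the claim for all $s\in O$.
\end{proof}

\subsection{Regular midsets move}

\begin{lem}\label{move}
Let $t=(a,b)$ be regular, and let $y$ be a local minimum of $d(\cdot,a)$ on $M_t$. Then every neighbourhood $O$ of $t$ sweeps a point of every neighbourhood $U$ of $y$.
\end{lem}

\begin{proof}
Suppose not. We may assume that $U$ is open and that $O=L\times L'$ with $L,L'$ disjoint, open and connected. We may also assume that midsets vary continuously on $O$ and that $a\notin M_s$ for $s\in O$.

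For $x\in U$, consider the sets of values of $d(x,\cdot)$ on $L$ and on $L'$. As $x$ is not swept, one lies weakly below the other, so they share at most one value. For $p\in L\cup L'$, let $E_p$ be the set of $x\in U$ for which $d(x,p)$ is such a shared value. Then
\[E_p\cap E_{p'}\subset M(p,p')\quad\text{for all distinct }p,p'\in L\cup L'.\]

Fix $a'\in L\setminus\{a\}$ and $b'\in L'\setminus\{b\}$, and arcs $I\subset L$ from $a$ to $a'$ and $J\subset L'$ from $b$ to $b'$. Apply Lemma~\ref{fill} to the four sides of $I\times J$, and write $c_p$ for the chain of the side on which the coordinate $p\in\{a,a',b,b'\}$ is fixed. Then $U\cap\supp c_p\subset E_p$. The sum of the four chains is a cycle whose support misses $a$, so it is zero by Lemma~\ref{nosmall}. Consequently
\[U\cap\supp c_b\subset E_b\cap(E_a\cup E_{a'}\cup E_{b'}),\]
which lies in a finite union of midsets. So $c_b$ vanishes on $U$, and so does its boundary $z_{(a,b)}+z_{(a',b)}$.

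Hence $d(x,a')=d(x,b)=d(x,a)$ for all $x\in U\cap M_t$. As $a'$ was arbitrary, the Symmetry Lemma shows that $d(\cdot,a)$ is injective on $U\cap M_t$. This is impossible on an arc passing through the local minimum $y$.
\end{proof}

\begin{cor}\label{exists}
Some open subset of $X$ carries a non-zero cycle.
\end{cor}

\begin{proof}
Let $O$ be a connected open neighbourhood of a regular pair on which midsets vary continuously. By Lemma~\ref{move} it sweeps a point, so $M_s\neq M_{s'}$ for some $s,s'\in O$. Lemma~\ref{fill}, applied to an arc from $s$ to $s'$, gives a non-zero element of $H_n(X\setminus(M_s\cup M_{s'}))$.
\end{proof}

\subsection{Uniqueness of local cycles}
Call an open ball $G$ of radius $\rho$ \emph{deep in} an open set $W$ if the concentric closed ball of radius $3\rho$ lies in $W$. We shall use this notion through the following observation.
\begin{itemize}
\item[$(*)$] If $G$ is deep in $W$ and $t=(a,b)\in\Pi\cap G^2$, then every clopen subset of $W\cap M_t$ that meets $G$ contains a local minimum of $d(\cdot,a)$ on $M_t$.
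\end{itemize}
Indeed, its points within distance $2\rho$ of $a$ form a non-empty compact set.

\begin{prop}\label{rankone}
Let $\beta$ be a non-zero cycle on $W$. There is a non-empty open $V\subset\supp\beta$ on which every cycle on $W$ restricts to $0$ or to $\beta$.
\end{prop}

\begin{proof}
Let $G$ be deep in $W$ with centre in $\supp\beta$. Suppose $\partial\beta_t$ vanishes on $G$ for all regular $t\in G^2$. Taking limits, it does so for all $t\in\Pi\cap G^2$. Lemma~\ref{zeroslice}, applied to a swap in $G^2$, then gives $\beta=\beta_t+\beta_{\bar t}=0$ on $G$, a contradiction.

So by $(*)$ there are a regular $t=(a,b)$ and a local minimum $y\in W$ of $d(\cdot,a)$ on $M_t$ with $(\partial\beta_t)(y)=1$. Take $U$ and $O$ from Lemma~\ref{regular}(b). The open set $V$ of points of $U$ swept by $O$ is non-empty by Lemma~\ref{move}. Each of its points lies on some $M_s$ with $s\in O$, and $\partial\beta_s=z_s$ on $U$, so $V\subset\supp\beta$. For any cycle $\alpha$ on $W$, one of $\alpha$ and $\alpha+\beta$ has zero slices on $U$ for all $s\in O$, and so vanishes on $V$ by Lemma~\ref{zeroslice}.
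\end{proof}

\section{Spaces with spherical midsets are cohomology spheres}\label{sec:cohom}

We now pass from local cycles to a global one. When two nearby points are interchanged, their midset returns to its initial position after crossing the whole space. We show that it traces out a non-zero cycle, and then compute the cohomology of $X$.

\subsection{The fundamental class}

\begin{prop}\label{fund}
There is a non-zero cycle $\omega$ on $X$.
\end{prop}

\begin{proof}
By Corollary~\ref{exists} and Proposition~\ref{rankone}, there is a cycle $\alpha$ on a non-empty open set $W$ with $\supp\alpha=W$. Let $G$ be deep in $W$. By Proposition~\ref{rankone} again, there is a non-empty open $V\subset G$ on which every cycle on $G$ restricts to $0$ or $\alpha$. Put $O=\Pi\cap V^2$.

\emph{Step 1: $\partial\alpha_t=z_t$ on $G$ for regular $t\in O$.} Otherwise $(*)$ gives a point $y\in W$ as in Lemma~\ref{move} with $(\partial\alpha_t)(y)=0$. By Lemmas~\ref{regular}(b), \ref{zeroslice} and \ref{move}, $\alpha$ then vanishes on a non-empty open set, which is false.

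\emph{Step 2: $\partial\alpha_t\neq0$ on $G$ for all $t=(a,b)\in O$.} Otherwise $\alpha_t$ is a cycle on $G$ that equals $\alpha$ near $a$ and $0$ near $b$, contrary to the choice of $V$.

\emph{Step 3: midsets vary continuously on $O$.} Let $t\in O$. By Step~2 there are a closed neighbourhood $N$ of $M_t$ and $\mu\in H_c^{n-1}(G\cap N)$ with $\pair{\mu}{\partial\alpha_t}=1$. By \eqref{slice} and Step~1, $\pair{\mu}{z_s}=1$ for regular $s$ near $t$. Lemma~\ref{criterion} now applies to the image of $\mu$ in $H^{n-1}(N)$. Taking limits, we also see that Step~1 holds for all $t\in O$.

\emph{Step 4: the cycle.} Take a swap in $O$. As midsets are nowhere dense, we can divide it into subpaths $P_j$ from $t_{j-1}$ to $t_j$, for $1\leq j\leq m$, such that no set $K_j=\bigcup_{s\in P_j}M_s$ contains $V$. Lemma~\ref{fill} gives chains $c_j$ supported in $K_j$ with $\partial c_j=z_{t_{j-1}}+z_{t_j}$. Since $t_m=\bar t_0$, the sum $\omega=\sum c_j$ is a cycle on $X$.

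By Step~3, $c_j+\alpha_{t_{j-1}}+\alpha_{t_j}$ is a cycle on $G$. It is supported in $K_j$, so it cannot restrict to $\alpha$ on $V$, and therefore vanishes there. Summing over $j$ gives $\omega=\alpha_{t_0}+\alpha_{\bar t_0}=\alpha\neq0$ on $V$.
\end{proof}

\begin{cor}\label{sides}
The cycle $\omega$ has support $X$, and $H_n(X)=\{0,\omega\}$. Moreover:
\begin{enumerate}[(a)]
\item $\partial\omega_t=z_t$ for all $t$, so midsets vary continuously on $\Pi$.
\item $H_n(X\setminus M_t)=\{0,\omega_t,\omega_{\bar t},\omega\}$ for all $t$.
\item $f_t$ takes both signs in every neighbourhood of every $x\in M_t$. If $s_i\to t$, then $x$ is a limit of points $x_i\in M_{s_i}$.
\item Every closed set $Y$ that separates $X$ has $H^{n-1}(Y)\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
The support is $X$ by Lemma~\ref{nosmall}. If a cycle $\zeta$ on $X$ has $\partial\zeta_t=0$, then $\zeta_t$ and $\zeta_{\bar t}$ are cycles with proper supports, so $\zeta=0$. Thus slicing embeds $H_n(X)$ in $H_{n-1}(M_t)=\F$. This gives $H_n(X)=\{0,\omega\}$ and (a), and (b) follows by exactness. By (a), $M_t$ lies in $\supp\omega_t\cap\supp\omega_{\bar t}\subset\cl{H_t}\cap\cl{H_{\bar t}}$. Hence every connected neighbourhood of $x$ meets $M_{s_i}$ for large $i$, proving (c). For (d), write $X$ as a union of two proper closed sets with intersection $Y$, and use Lemma~\ref{nosmall} and the Mayer--Vietoris sequence.
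\end{proof}

\subsection{The lower cohomology}

\begin{thm}\label{cohomsphere}
Let $n\geq2$. A locally compact metric space whose midsets are all homeomorphic to $S^{n-1}$ is an $n$-dimensional Peano continuum with the mod $2$ \v{C}ech cohomology of $S^n$.
\end{thm}

\begin{proof}
By Lemma~\ref{basic} and Corollary~\ref{sides}, it remains to show that $H^k(X)=0$ for $0<k<n$. Since $z_t$ bounds in both $D_t$ and $D_{\bar t}$, the Mayer--Vietoris sequence gives an isomorphism $H^k(X)\to H^k(D_t)\oplus H^k(D_{\bar t})$. So each $\xi\in H^k(X)$ is uniquely a sum $\xi_t+\xi_{\bar t}$, where $\xi_t$ vanishes on $D_t$ and $\xi_{\bar t}$ on $D_{\bar t}$. A class vanishing on $D_t$ vanishes on a neighbourhood of it, and hence on $D_s$ for $s$ near $t$. So $\xi_t$ is locally constant in $t$. Along a swap we obtain $\xi_t=\xi_{\bar t}$, that is, $\xi=0$.
\end{proof}

\section{Spaces with circular midsets are 2-spheres}\label{sec:two}

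From now on $n=2$. The results so far still allow $X$ to branch locally, like a sphere in which two arcs issuing from a common point have been glued together. To exclude this, we show that every cycle on a connected open set is $0$ or $\omega$.

Fix a cycle $\beta$ on an open set $W$, and define its \emph{branch set}
\[\Sigma=\supp\beta\cap\supp(\beta+\omega).\]
It is closed in $W$. It is also nowhere dense, for otherwise Proposition~\ref{rankone} would fail for the restriction of $\omega$ to $\Int\Sigma$. Our plan is to show that a midset can sweep across $\Sigma$ only by running along a long arc of $\Sigma$. These arcs have no room to move, and this will force a triod into a midset.

\subsection{Teeth}
Suppose, up to the end of Proposition~\ref{nobranch}, that $\Sigma$ contains a point $x$. Choose $\delta>0$ such that the closed ball $Q$ of radius $\delta$ about $x$ lies in $W$ and is not all of $X$. Put $K=\Sigma\cap Q$, a compact nowhere dense set. For $y\in K$ with $d(x,y)<\delta$, a \emph{tooth of $M_t$ at $y$} is an arc in $M_t\cap K$ from $y$ to a point at distance $\delta$ from $x$.

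\begin{lem}\label{tooth}
Let $t\in\Pi$ and $y\in K$ with $d(x,y)<\delta$. If every neighbourhood of $t$ sweeps points of $\Sigma$ arbitrarily close to $y$, then $M_t$ has a tooth at $y$.
\end{lem}

\begin{proof}
Write $t=(a,b)$. Clearly $y\in M_t$. Let $\lambda$ be the component of $y$ in $W\cap M_t$. Replacing $\beta$ by $\beta+\omega$ if necessary, we may assume $\partial\beta_t=0$ on $\lambda$. Then the slice of $\beta+\omega$ is $1$ on $\lambda$, so $\lambda\cap\supp\beta\subset\Sigma$. Both $\beta_t$ and $\beta_{\bar t}$ are cycles on the open set
\[\Omega=\{d(x,\cdot)<\delta\}\setminus\bigl((M_t\setminus\lambda)\cup\{a,b\}\bigr).\]

Suppose there is no tooth at $y$. The component of $y$ in $M_t\cap K$ is a subcontinuum of a circle, hence arcwise connected, so it lies in $\Omega$. By Lemma~\ref{SB} there is an open $U\ni y$ with $\cl U\subset\Omega$ whose frontier misses $M_t\cap K$. Thus $f_t$ has no zero on the compact set $(\Fr U\cap\supp\beta)\cup\{a,b\}$. Let $O$ be a neighbourhood of $t$ such that each $f_s$, $s\in O$, has the same sign as $f_t$ at every point of this set.

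Fix $s\in O$. The compact set $R=\cl U\cap\supp\beta_t\cap D_{\bar s}$ misses $\Fr U$, because $f_s<0$ on $\Fr U\cap\supp\beta_t$. Hence there is a cycle on $X\setminus M_s$ that equals $\beta_t$ on $U\cap H_{\bar s}$ and vanishes outside $R$. It vanishes near $a\in H_s$ and near $b\in H_{\bar s}$, so it is zero by Corollary~\ref{sides}(b). This means that $f_s\leq0$ on $U\cap\supp\beta_t$. Symmetrically, $f_s\geq0$ on $U\cap\supp\beta_{\bar t}$. These two sets cover $U\cap\Sigma$ and do not depend on $s$. So $O$ sweeps no point of $U\cap\Sigma$, a contradiction.
\end{proof}

\subsection{Teeth do not move}

\begin{lem}\label{pin}
Let $P\subset\Pi$ be a non-degenerate continuum, and for each $s\in P$ let $A_s$ be an arc in $M_s\cap K$. There is $t\in P$ with the following property. For every non-end point $u$ of $A_t$, there is a non-degenerate continuum $P'\subset P$ such that $u\in M_s$ for all $s\in P'$. Moreover, if a point $y$ lies on every $A_s$, then $y$ and $u$ lie in one component of $M_s\cap K$ for all $s\in P'$.
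\end{lem}

\begin{proof}
Choose homeomorphisms $e_s\colon S^1\to M_s$ that carry a fixed arc onto $A_s$, and let $t$ be regular in $P$ for this choice. Given $u$, take an open $U\ni u$ whose closure misses $\cl{M_t\setminus A_t}$. Then $U\cap M_s\subset A_s$ for all $s$ in a dense subset $E$ of a neighbourhood $O$ of $t$ in $P$. By Corollary~\ref{sides}(c), $U\cap M_s\subset K$ for all $s\in O$.

Let $P'\subset O$ be a non-degenerate continuum containing $t$. The points of $U$ swept by $P'$ form an open subset of $K$, so there are none. If $f_s(u)\neq0$ for some $s\in P'$, then points near $u$ would be swept, since $f_t$ takes both signs near $u$. So $u\in M_s$.

For the last statement, let $s\in P'$ and take $s_i\in E$ with $s_i\to s$. A subsequence of the arcs $A_{s_i}$ converges to a continuum in $M_s\cap K$. It contains $y$, and it contains $u$ by Corollary~\ref{sides}(c).
\end{proof}

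\begin{lem}\label{still}
Let $P\subset\Pi$ be a non-degenerate continuum such that every $M_s$, $s\in P$, has a tooth at the same point $y$. Then there are a non-degenerate continuum $P'\subset P$ and an arc $A\subset K$ from $y$ to a point $u$ with $d(x,u)>\delta/2$, such that $A\subset M_s$ for all $s\in P'$.
\end{lem}

\begin{proof}
By Lemma~\ref{pin}, after shrinking $P$, there is $u\neq y$ with $d(x,u)>\delta/2$ such that every $M_s\cap K$, $s\in P$, contains an arc from $y$ to $u$. Put $U=X\setminus\{y,u\}$. We regard the two components of $U\cap M_s$ as elements of $H_1(U\cap M_s)$. Their sum is $z_s$.

Fix $t\in P$, a closed neighbourhood $N$ of $M_t$, and $\mu\in H_c^1(U\cap N)$ with $\pair{\mu}{z_t}=1$. Shrinking $P$ again, we have $M_s\subset\Int N$ and $\pair{\mu}{z_s}=1$ for all $s\in P$. Label the two components $A_s^0,A_s^1$ so that $\pair{\mu}{A_s^j}=j$. Let $\nu\in H^1_c(U\cap N)=H^1(N,\{y,u\})$ be the coboundary of the indicator function of $y$, so that $\pair{\nu}{A_s^j}=1$. Then $\mu$ and $\nu$ restrict to a basis of $H_c^1(U\cap M_s)$. By continuity, every class defined near $M_s$ agrees with a combination of them on a smaller neighbourhood. Hence
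\[A^j_{s_i}\to A_s^j\quad\text{whenever } s_i\to s\text{ in }P.\]
Restricting to $U\setminus K$, we see that the two sets $\{s\in P: A_s^j\subset K\}$ are closed. They cover $P$, so for some $j$ this set has interior in $P$, and contains a non-degenerate continuum $P'$.

Let $\eta\in H_c^1(U\cap K)$ and $s\in P'$. As $\dim M_s=1$, the class $\eta$ extends over $U\cap(K\cup M_s)$, and then over a neighbourhood. So $\pair{\eta}{A_s^j}$ is locally constant on $P'$. It follows that $A_s^j=A_{s'}^j$ in $H_1(U\cap K)$ for all $s,s'\in P'$.

Put $T=A_s^j\cup A_{s'}^j$. The group $H_2((U\cap K)\setminus T)$ embeds in $H_2(U\setminus T)$ as a group of cycles with nowhere dense support, so it vanishes by Proposition~\ref{rankone}. Thus $H_1(T)\to H_1(U\cap K)$ is injective, and $A_s^j=A_{s'}^j$ as sets. Let $A$ be their closure.
\end{proof}

\begin{lem}\label{noflat}
Let $L$ be an open set containing an arc $\Gamma\subset K$ on which $d(x,\cdot)<\delta$. Then the set of points $y$ for which $d(y,\cdot)$ is constant on $L$ contains no arc.
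\end{lem}

\begin{proof}
Suppose $J$ is such an arc, and let $g(y)$ be the constant value belonging to $y\in J$. By the Symmetry Lemma, $g$ is a homeomorphism of $J$ onto an interval. Choose $p$ very close to a non-end point of $J$, and off the midset of the two end points of $\Gamma$. Then $p\notin J$, and the values of $d(p,\cdot)$ on $\Gamma$ form a non-degenerate interval $I$ in the interior of $g(J)$.

Consider the arc $P=g^{-1}(I)\times\{p\}$. For $s=(y,p)\in P$ we have $f_s=g(y)-d(\cdot,p)$ on $L$. So the sets $L\cap M_s$, $s\in P$, are pairwise disjoint. Each contains a point of $\Gamma$, and this point is swept by every neighbourhood of $s$. By Lemma~\ref{tooth}, each $L\cap M_s\cap K$ contains an arc. Lemma~\ref{pin} now contradicts the disjointness.
\end{proof}

\subsection{The sphere theorem}

\begin{prop}\label{nobranch}
The branch set $\Sigma$ is empty.
\end{prop}

\begin{proof}
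We derive a contradiction from $x\in\Sigma$ by constructing two arcs.

\emph{The first arc.} A real function on a second countable space has only countably many local extreme values. Choose $0<r<\delta/20$ that is not a local extreme value of $d(x,\cdot)$. The set $Y=\{d(x,\cdot)=r\}$ separates $X$, so by Corollary~\ref{sides}(d) it is not totally disconnected. Choose a non-degenerate continuum $\Lambda_0\subset Y$ and $q\in Y\setminus\Lambda_0$. For $b\in\Lambda_0$, every neighbourhood of $(q,b)$ sweeps $x$.

Lemmas~\ref{tooth} and \ref{still} give a non-degenerate continuum $\Lambda\subset\Lambda_0$ and an arc $A\subset K$, running from $x$ to distance greater than $\delta/2$ from $x$, such that $A\subset M(q,b)$ for all $b\in\Lambda$. Thus for $y\in A$ the number $h(y)=d(y,b)$ does not depend on $b\in\Lambda$, and in particular it is positive. Put
\[F(y,p)=d(y,p)-h(y)\qquad(y\in A,\ p\in X).\]

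Order $A$ starting from $x$. Let $a_1$ be its first point at distance $\delta/4$ from $x$, and $a_0$ the last point before $a_1$ at distance $2r$ from $x$. Consider the subarcs $\Gamma=[x,a_0]$ and $I=[a_0,a_1]$. Since $h(x)=r$ and $h(a_0)\leq3r$,
\begin{equation}\label{signs}
F(a,a)<0<F(x,a)\quad\text{for }a\in I,\qquad\text{and}\qquad F(a_0,a_1)>0.
\end{equation}

\emph{Claim: there is $a\in I$ such that on every neighbourhood of $a$, some function $F(y,\cdot)$ with $y\in\Gamma$ takes both signs.} Call an open set $L\subset X$ \emph{quiet} if it meets $I$ and no such function takes both signs on it. If the claim fails, the quiet sets cover $I$. For quiet $L$, let $\Gamma_L^-$ and $\Gamma_L^+$ be the sets of $y\in\Gamma$ for which $F(y,\cdot)$ takes a negative, respectively positive, value on $L$. They are disjoint and open in $\Gamma$, and their union is dense by Lemma~\ref{noflat}. Hence, if $L'\subset L$ are both quiet, $\Gamma^-_{L'}$ is dense in $\Gamma^-_L$. As $I$ is connected, the closure of $\Gamma_L^-$ is the same for all quiet $L$. But by \eqref{signs}, $a_0\in\Gamma_L^-$ when $a_0\in L$, whereas $a_0\in\Gamma_L^+$ when $a_1\in L$. This proves the claim.

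\emph{The second arc.} Apply the claim to a sequence of neighbourhoods shrinking to $a$, and let $y\in\Gamma$ be a cluster point of the resulting points. We have $a\notin\Lambda$, and for each $b\in\Lambda$ every neighbourhood of $(a,b)$ sweeps points of $\Gamma$ arbitrarily close to $y$. Lemmas~\ref{tooth} and \ref{still} give distinct $b,b'\in\Lambda$ and an arc
\[A'\subset M(a,b)\cap M(a,b')\subset M(b,b')\]
from $y$ to a point at distance greater than $\delta/2$ from $x$.

The simple closed curve $M(b,b')$ also contains $A$. By \eqref{signs}, $A'$ contains neither $x$ nor $a$. So $y$ lies strictly between $x$ and $a$ on $A$, and $A'$ is contained in the subarc $[x,a]$. But that subarc stays within distance $\delta/4$ of $x$, a contradiction.
\end{proof}

\begin{thm}[Midset Characterisation of the 2-Sphere]\label{main}
A locally compact metric space in which every midset is a simple closed curve is homeomorphic to $S^2$.
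\end{thm}

\begin{proof}
By Lemma~\ref{basic} the space $X$ is a Peano continuum, and by Corollary~\ref{sides}(d) no pair of points separates it. By Proposition~\ref{nobranch}, every cycle on an open set $W$ is locally equal to $0$ or to $\omega$. As $\omega$ has full support, $H_2(W)=\{0,\omega\}$ whenever $W$ is connected.

Let $J\subset X$ be a simple closed curve. Since $H_1(X)=0$ by Theorem~\ref{cohomsphere}, the sequence
\[0\to H_2(X)\to H_2(X\setminus J)\to H_1(J)\to0\]
is exact. So $H_2(X\setminus J)$ has four elements, and $X\setminus J$ is disconnected. Theorem~\ref{Kline} completes the proof.
\end{proof}

\section{Examples and Questions}\label{sec:ex}

\subsection{Spaces that are not locally compact}
We pull a sequence of long spikes out of a sphere, placed so that each midset meets only finitely many of them. The extra length is measured by separating caps, in the spirit of Crofton's formula.

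\begin{thm}\label{example}
For every $n\geq2$ there is a complete, separable, non-compact metric space all of whose midsets are homeomorphic to $S^{n-1}$.
\end{thm}

\begin{proof}
Let $S\subset\R^{n+1}$ be the unit sphere and $\sigma\colon\R^n\to S$ the inverse stereographic projection. Put
\[x_i=\sigma\bigl(i^{-1},i^{-5},\dots,i^{-5^{n-1}}\bigr),\qquad \varphi_i(x)=\max\{0,\,1-2^i|x-x_i|\}.\]
We use only indices $i\geq i_0$, where $i_0$ is so large that the caps $V_i=\{x\in S:\varphi_i(x)>0\}$ are pairwise disjoint. Define a metric on $S$ by
\[d(x,y)=|x-y|+\sum_i|\varphi_i(x)-\varphi_i(y)|.\]
Then $(S,d)$ is isometric to a closed subset of $\R^{n+1}\times\ell^1$, so it is complete and separable. It is not compact, as $d(x_i,x_j)\geq2$ for $i\neq j$.

Fix $a\neq b$. The midset $M$ of $a$ and $b$ is the zero set of $f=f_0+\sum_i f_i$, where
\[f_0(x)=|x-a|-|x-b|,\qquad f_i(x)=|\varphi_i(x)-\varphi_i(a)|-|\varphi_i(x)-\varphi_i(b)|.\]
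The function $f_i$ is constant off $V_i$, and vanishes identically unless $V_i$ contains $a$ or $b$. So $f$ is continuous in the Euclidean topology.

We claim that $f$ increases strictly along every circular arc in $S$ from $a$ to $b$. If the arc has radius $R$ and angle $2\gamma<2\pi$, then at angle $2\theta$ from $a$,
\[f_0=2R\bigl(\sin\theta-\sin(\gamma-\theta)\bigr)=4R\cos(\gamma/2)\sin(\theta-\gamma/2),\]
which increases strictly for $0\leq\theta\leq\gamma$. Next, with $\chi_\tau$ the indicator function of the cap $\{\varphi_i>\tau\}$,
\[f_i(x)=\int_0^1\bigl(|\chi_\tau(x)-\chi_\tau(a)|-|\chi_\tau(x)-\chi_\tau(b)|\bigr)\,d\tau.\]
The integrand is zero unless the cap contains exactly one of $a,b$. In that case the cap meets the arc in an initial or final segment, and the integrand is non-decreasing along the arc. This proves the claim.

A M\"obius transformation $S\to\R^n\cup\{\infty\}$ taking $a$ to $0$ and $b$ to $\infty$ turns these arcs into the rays from the origin. The image of $M$ is compact and meets each ray exactly once. So $M$ is an $(n-1)$-sphere in the Euclidean topology. The metric $d$ induces the same topology on $M$ provided $M$ meets only finitely many $V_i$. For this it suffices to show that each level set $\{f_0=c\}$ does so.

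If $|c|\geq|a-b|$, the level set has at most one point. Otherwise it lies in the zero set of
\[q(x)=\bigl(|x-a|^2-|x-b|^2-c^2\bigr)^2-4c^2|x-b|^2,\]
a polynomial of degree at most $2$ with $q(b)\neq0$. Then $(1+|v|^2)^2q(\sigma(v))$ is a non-zero polynomial of degree at most $4$ in $v$. It remains non-zero under the substitution $v_k=\tau^{5^{k-1}}$, which sends its monomials to distinct powers of $\tau$. Hence $|q(x_i)|\geq i^{-m}$ for some $m$ and all large $i$. Since $q$ is Lipschitz on $S$ and $V_i$ has radius $2^{-i}$, the polynomial $q$ has no zero in $V_i$ for large $i$.
\end{proof}

\subsection{Higher dimensions}
Theorems~\ref{main} and \ref{example} answer the spherical midset problem for $n=2$. In higher dimensions the following case remains.

\begin{quest}
Let $n\geq3$. Is every compact metric space whose midsets are $(n-1)$-spheres homeomorphic to $S^n$?
\end{quest}

Besides Theorem~\ref{Kline}, Section~\ref{sec:two} uses $n=2$ in an essential way: a non-degenerate subcontinuum of a circle has interior in it, which is what keeps teeth from moving. So even the following weaker statement is not covered by our argument.

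\begin{quest}
Is every such space a mod $2$ homology $n$-manifold?
\end{quest}

\end{document}
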